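\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newenvironment{pf}{\par{\em Proof\/}.}{\par\hfill$\Box$\par\vspace{1ex}}

\begin{document}
\title{Gap Solitons in Recurrent and Quasi-Periodic Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary nonlinear Schr\"odinger equations with aperiodic coefficients and with zero in a spectral gap. In dimension one we obtain infinitely many exponentially decaying solutions whenever the coefficients are recurrent. The nonlinearity need not be differentiable, monotone or superlinear. In every dimension we obtain infinitely many such solutions for real analytic quasi-periodic coefficients, for all frequencies and all phases. Previously one solution was known, in dimension one, for almost periodic coefficients under a strong monotonicity condition. The proofs rest on a linking argument with barriers and on a finiteness property of subanalytic functions. The results apply to Fibonacci and random multilayers and to planar photonic quasicrystals.
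\end{abstract}

\section{Introduction}\label{s1}

This paper deals with non-zero finite energy solutions, or gap solitons, of the stationary nonlinear Schr\"odinger equation
$$
-\Delta u+V(x)u=\pm f(x,u)\,,\quad x\in\R^N\,,
$$
whose coefficients repeat themselves only approximately. Zero is assumed to lie outside the spectrum of $-\Delta+V$. If there is spectrum on both sides of zero, the energy functional is strongly indefinite.

For periodic coefficients the problem is well understood in all dimensions, both by linking \cite{ks, ls, dl} and by minimization on the generalized Nehari manifold \cite{pa05, sw}. Without periodicity these methods give a solution of {\em some} limit of translates of the equation, and the difficulty is to solve the equation itself. For $N=1$, almost periodic coefficients and a positive definite linear part, this was done by Serra, Tarallo and Terracini \cite{stt}. In the same definite setting, infinitely many solutions were found in \cite{cmn} and, under a recurrence condition weaker than almost periodicity, in \cite{sp07}. The closest work to ours is that of Pankov \cite{pa14}, who obtained one solution in the indefinite case. He assumes that $N=1$, the coefficients are Stepanov almost periodic, $f_u$ is locally Lipschitz, and
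\begin{equation}\label{mono}
0<f(x,u)u\leq\vartheta f_u(x,u)u^2\,,\quad u\neq0\,,
\end{equation}
with $\vartheta\in(0,1)$.

\vspace{1ex}

Our first result, Theorem~\ref{t1}, contains Pankov's theorem. It gives infinitely many solutions, replaces almost periodicity by recurrence, and requires only continuity of $f$ in $u$. Condition (\ref{mono}) is replaced by an inequality which holds for all nonlinearities of Ambrosetti--Rabinowitz type and for the usual saturable ones. For the latter we get the exact existence threshold. The idea of using the return times of the coefficients comes from \cite{stt}. We show that, if there is no solution, then moving mass across a return time costs a fixed amount of energy, and that such barriers are incompatible with linking. Multiplicity then follows from Baire's theorem.

Our second result, Theorem~\ref{t2}, removes the restriction $N=1$ when the coefficients are real analytic and quasi-periodic. There is no smallness or Diophantine condition, and no phase is excluded. We know of no earlier result of this kind, even in the definite case. The one-dimensional mechanism is not available here, because a bump can travel to infinity and avoid all return times. In fact, an almost periodic function of two variables need not have a local minimum \cite{sp96}. We prove that a subanalytic function cannot decrease forever along a bounded sequence whose increments take finitely many values, and we apply this to a finite dimensional reduction of the energy. Analytic and subanalytic geometry was used earlier to study densities of critical points and topological invariants in the quasi-periodic setting \cite{gz, es}. We do not settle the case of general almost periodic coefficients in dimension $N\geq2$.

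\vspace{1ex}

In optics, the equation describes light localized in a nonlinear photonic crystal at a frequency that cannot propagate linearly \cite{pa05}. Recurrence is the natural assumption for aperiodic multilayers, while trigonometric polynomials with incommensurate frequencies are standard models of planar quasicrystals and moir\'e lattices.

\vspace{1ex}

Section~\ref{s2} collects background material, and Section~\ref{s3} states the results. Sections~\ref{s4} and \ref{s5} set up the functional and the linking argument. Section~\ref{s6} treats dimension one, and Sections~\ref{s7} and \ref{s8} prepare the quasi-periodic case. The proofs are completed in Section~\ref{s9}. Section~\ref{s10} returns to photonic crystals.

\section{Preliminaries}\label{s2}

We write $E=H^1(\R^N)$, $H^k=H^k(\R^N)$ and $T_zu=u(\cdot+z)$. The $L^p$ norm is $\|\cdot\|_p$, and $(\cdot,\cdot)$ denotes the $L^2$ inner product as well as the pairing of $H^{-1}$ with $E$. The space $BS(\R)$ of Stepanov bounded functions is defined by $\sup_t\int_t^{t+1}|V|\,dx<\infty$.

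Let $V\in L^\infty(\R^N)$, or let $N=1$ and $V\in BS(\R)$. Then $L=-\Delta+V$ is self-adjoint and bounded below, with form domain $E$ (see \cite{si}). For $z\notin\sigma(L)$ the map $L-z:E\to H^{-1}$ is an isomorphism. A real $z$ is outside $\sigma(L)$ if and only if, for some $c>0$,
\begin{equation}\label{res}
\|(L-z)\varphi\|_{H^{-1}}\geq c\|\varphi\|_{H^1}\,,\quad\varphi\in C_0^\infty\,.
\end{equation}
If $0\notin\sigma(L)$, the negative spectral projector of $L$ equals
\begin{equation}\label{riesz}
\frac1{2\pi i}\oint(z-L)^{-1}dz\,,
\end{equation}
where the contour is bounded and surrounds the negative spectrum.

\vspace{1ex}

For $N=1$, let $\mathcal X$ be the Fr\'echet space of pairs $h=(V,f)$, with $f$ a Carath\'eodory function, defined by the seminorms
$$
\int_{-R}^R\Big(|V(x)|+\sup_{|u|\leq R}|f(x,u)|\Big)dx\,,\quad R>0\,.
$$
The shifts $T_z$ in $x$ are homeomorphisms of $\mathcal X$. The {\em envelope} $\mathcal E(h)$ is the closure of $\{T_zh\}_{z\in\R}$. We call $h$ {\em recurrent} if, for each neighborhood $O$ of $h$, the set $\{z:T_zh\in O\}$ is unbounded above and below. If these sets are relatively dense, $h$ is {\em uniformly recurrent}. Stepanov almost periodic pairs in the sense of \cite{pa14} are uniformly recurrent.

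\vspace{1ex}

A set or function is called {\em definable} if it is globally subanalytic, that is, definable in the o-minimal structure $\R_{\rm an}$. A {\em definable family} $\{D_a\}$ is the family of fibers of a definable set. We use the following facts \cite{vdd, dm}.

Semialgebraic sets are definable. So is the restriction to a compact semialgebraic set of a function analytic near that set. Definability is preserved by Boolean operations, products and projections, hence by taking closures and minima over some of the variables. The finite members of a definable family have uniformly bounded cardinality. The dimension of a definable set $D$ is the largest $k$ such that some coordinate projection of $D$ to $\R^k$ has interior points, and $\dim\emptyset=-\infty$. Infinite sets have positive dimension. If all fibers of a definable set over a set of dimension $k$ are infinite, its dimension exceeds $k$. Finally,
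\begin{equation}\label{front}
\dim(\overline D\setminus D)<\dim D\,,\quad D\neq\emptyset\,.
\end{equation}

Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. For sets $D_j\subset\R^n$ put
$$
\lim\nolimits_{\mathcal U}D_j=\{y\in\R^n:\{j:y\in D_j\}\in\mathcal U\}\,.
$$
The Marker--Steinhorn theorem \cite{ms} (see also \cite{ag}) says that every type over an o-minimal structure on $\R$ is definable. For the $\mathcal U$-limit of the types of points $a_j$ this reads as follows.

\begin{prop}\label{pMS}
If $\{D_a\}$ is a definable family and $a_j$ is any sequence of parameters, then $\lim_{\mathcal U}D_{a_j}$ is definable.
\end{prop}

\section{Statement of Problem and Main Results}\label{s3}

We begin with the equation
\begin{equation}\label{eq1}
-u''+V(x)u=\chi f(x,u)\,,\quad x\in\R\,,
\end{equation}
where $\chi=\pm1$. Solutions are understood in the weak sense. Put
$$
F(x,u)=\int_0^uf(x,s)\,ds\,,\qquad\tilde F(x,u)=\tfrac12f(x,u)u-F(x,u)\,.
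$$
In the following assumptions, inequalities hold for almost all $x$.

\begin{description}
\item[$(i)$] {\em $V\in BS(\R)$, $0\notin\sigma(L)$, and $\sigma(\chi L)$ meets $(0,\infty)$. The least positive point of $\sigma(\chi L)$ is denoted by $\lambda$.}
\item[$(ii)$] {\em The pair $(V,f)$ is recurrent, $\sup_{|u|\leq R}|f(\cdot,u)|\in BS(\R)$ for all $R>0$, and $f(x,u)/u\to0$ as $u\to0$, uniformly in $x$.}
\item[$(iii)$] {\em There are $b>\lambda$ and $R_1>0$ such that $2F(x,u)\geq bu^2$ for $|u|\geq R_1$.}
\item[$(iv)$] {\em $\tilde F\geq0$, and there are $a\in(0,\lambda)$ and $C>0$ such that}
$$
f(x,u)/u\leq a+C\tilde F(x,u)\,,\quad u\neq0\,.
$$
\end{description}

\begin{theorem}\label{t1}
Under Assumptions $(i)$--$(iv)$, equation (\ref{eq1}) has infinitely many solutions in $H^1(\R)$. More precisely, there are $C>0$ and a set $\mathcal Z\subset\R$, unbounded above and below, such that for each $z\in\mathcal Z$ some solution $u_z$ satisfies
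$$
\|u_z\|_{H^1}\leq C\,,\qquad\max_{|x-z|\leq C}|u_z(x)|\geq1/C\,.
$$
If $(V,f)$ is uniformly recurrent, $\mathcal Z$ is relatively dense. Every $H^1$ solution $u$ is of class $C^1$, and $|u|+|u'|$ decays exponentially.
\end{theorem}

For periodic coefficients the $u_z$ may of course be translates of one solution.

\vspace{1ex}

{\bf Examples.} Given $(ii)$, fix $a\in(0,\lambda)$ and $\delta>0$ with $f/u\leq a$ for $|u|\leq\delta$. If $0\leq qF\leq fu$ with $q>2$, then $\tilde F\geq(\frac12-\frac1q)\delta^2f/u$ for $|u|\geq\delta$, so $(iv)$ holds. This condition follows from (\ref{mono}) with $q=1+1/\vartheta$. It also gives $(iii)$ when $F(\cdot,\pm1)$ is bounded away from zero. Hence the hypotheses of \cite{pa14} imply $(i)$--$(iv)$.

Assumption $(iv)$ also holds if $f/u$ is non-decreasing in $|u|$ on each half-line. Indeed,
$$
\tilde F(x,u)=\int_0^u\Big(\frac{f(x,u)}u-\frac{f(x,s)}s\Big)s\,ds
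$$
is then non-negative, and is at least $\frac12\delta^2(f/u-a)$ for $|u|\geq\delta$.

\begin{remark}
The bound $b>\lambda$ is sharp. By identity (\ref{id}) below there is no non-zero solution if $0\leq f/u<\lambda$. Thus, for recurrent $V$ satisfying $(i)$ and $f=\gamma u^3/(1+u^2)$, $\gamma>0$, gap solitons exist if and only if $\gamma>\lambda$.

Neither recurrence nor $(iv)$ can be omitted. Let $V=1$ and $\chi=1$. If $f=(2+\tanh x)u^3$, multiplication by $u'$ gives $\int u^4\cosh^{-2}x\,dx=0$. If $f=4u^3-3u^5$ for $|u|\leq1$ and $f=u^3$ otherwise, an $H^1$ solution satisfies $(u')^2=u^2(1-u^2)^2$ and cannot reach the equilibria $\pm1$. So it has no non-zero extremum.
\end{remark}

Now let $N\geq1$ be arbitrary. Let $\T^d=\R^d/\mathbb Z^d$, let $A$ be any real $d\times N$ matrix, and let $\theta\in\T^d$. Consider
\begin{equation}\label{eq2}
-\Delta u+V(\theta+Ax)u=\chi f(\theta+Ax,u)\,,\quad x\in\R^N\,,
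\end{equation}
and put $L_\theta=-\Delta+V(\theta+Ax)$.

\begin{description}
\item[$(q1)$] {\em $V:\T^d\to\R$ and $f:\T^d\times\R\to\R$ are real analytic, $0\notin\sigma(L_\theta)$, and $\sigma(\chi L_\theta)$ meets $(0,\infty)$.}
\item[$(q2)$] {\em $f(\cdot,0)=f_u(\cdot,0)=0$, inequality (\ref{mono}) holds, and $|f_u|\leq C(1+|u|^{p-2})$ for some $p>2$ with $(N-2)p<2N$.}
\end{description}

\begin{theorem}\label{t2}
Under Assumptions $(q1)$ and $(q2)$, equation (\ref{eq2}) has infinitely many solutions in $H^1(\R^N)$. More precisely, there is $C>0$ such that for each $z\in\R^N$ some solution $u_z$ satisfies
$$
\|u_z\|_{H^1}\leq C\,,\qquad\int_{|x-z|\leq C}u_z^2\,dx\geq1/C\,.
$$
Every $H^1$ solution $u$ is smooth, and $|u|+|\nabla u|$ decays exponentially.
\end{theorem}

The closure of $\theta+A\R^N$ is a coset of a subtorus. Restricting $V$ and $f$ to it, {\em we assume from now on that $A\R^N$ is dense in $\T^d$}. By (\ref{res}), $\sigma(L_\theta)$ is then independent of $\theta$, so the hypotheses hold for all phases.

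\section{Variational Formulation}\label{s4}

This section and the next apply to both equations. For (\ref{eq2}) we abbreviate $f(\theta+Ax,u)$ to $f(x,u)$. In that case $0<qF\leq fu$ for $u\neq0$, with $q>2$, so $(iii)$ holds with every $b$. In both cases $\tilde F\geq0$ means that $F/u^2$ is non-decreasing in $|u|$, whence $fu\geq2F\geq0$.

Let $\cL=\chi L$. Let $P^\pm$ be its positive and negative spectral projectors, $E^\pm=P^\pm E$ and $u^\pm=P^\pm u$. We give $E$ the equivalent Hilbert norm
$$
\|u\|^2=(\cL u^+,u^+)-(\cL u^-,u^-)\,,
$$
with inner product $\langle\cdot,\cdot\rangle$ and dual norm $\|\cdot\|_*$. Note that $\|u^+\|^2\geq\lambda\|u^+\|_2^2$, and that $\lambda$ is the best constant. Solutions are the critical points of
$$
J(u)=\tfrac12\|u^+\|^2-\tfrac12\|u^-\|^2-\Phi(u)\,,\qquad\Phi(u)=\int F(x,u)\,dx\,.
$$
By the Sobolev embeddings, dominated convergence and Fatou's lemma, $\Phi$ is of class $C^1$ and weakly sequentially lower semicontinuous, $\Phi'$ is weakly sequentially continuous, and $0\leq\Phi(u)=o(\|u\|^2)$ as $u\to0$. Put $W_u=f(x,u)/u\geq0$, with $W_u=0$ where $u=0$. Then
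\begin{align}
(J'(u),u^+-u^-)&=\|u\|^2-\int W_u\big((u^+)^2-(u^-)^2\big)dx\,,\label{id}\\
J(u)-\tfrac12(J'(u),u)&=\int\tilde F(x,u)\,dx\,.\label{id2}
\end{align}

Since $b>\lambda$, there is $e\in E^+$ with
\begin{equation}\label{e}
\|e\|=1\,,\qquad b\|e\|_2^2>1\,.
\end{equation}
For equation (\ref{eq2}) every unit vector of $E^+$ will do.

\begin{lemma}\label{lgeo}
If $e$ satisfies (\ref{e}), then $J\leq0$ on $\R e+E^-$ outside some ball.
\end{lemma}

\begin{pf}
Otherwise there are $u_n=t_n(s_ne+v_n)$, with $v_n\in E^-$, $t_n=\|u_n\|\to\infty$ and $J(u_n)>0$. Then $s_n^2>1/2$ and $2\Phi(u_n)/t_n^2<s_n^2$. Along a subsequence $s_n\to s\neq0$, and $v_n\to v$ weakly and almost everywhere. Fatou's lemma gives the contradiction $s^2\geq b\|se+v\|_2^2\geq bs^2\|e\|_2^2>s^2$.
\end{pf}

\begin{prop}\label{pdec}
Solutions in $E$ have the regularity and decay stated in Theorems~\ref{t1} and \ref{t2}. Solutions of (\ref{eq2}) belong to $H^\infty=\bigcap_kH^k$.
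\end{prop}

\begin{pf}
For (\ref{eq2}), the standard subcritical bootstrap gives $u\in L^\infty$ and then $u\in H^\infty$. So in both cases $W_u\to0$ at infinity. Let $\phi=\beta\min\{|x|,n\}$, $0<\beta\leq1$, and $w=\exp(\phi)u$. The operator $\exp(\phi)\cL\exp(-\phi)-\cL$ has norm at most $C\beta$ from $E$ to $H^{-1}$. Splitting $W_u$ at a large ball, we get
$$
\|w\|=\|\cL w\|_*\leq C\beta\|w\|+\|W_uw\|_*\leq(C\beta+\tfrac14)\|w\|+C'\,,
$$
with constants independent of $n$. Hence $\exp(\beta|x|)u\in E$ for small $\beta$. For (\ref{eq2}), pointwise decay follows by interpolation with the $H^k$ bounds on unit balls. For (\ref{eq1}), $u$ decays exponentially and $u''=(V-\chi W_u)u$ with $V-\chi W_u\in BS(\R)$. So $u'$ is continuous, and it decays because $|u'(x)|\leq|u(x+1)-u(x)|+\int_x^{x+1}|u''|$.
\end{pf}

\section{Linking with Barriers}\label{s5}

Choose $\rho,\alpha>0$ such that $J\geq\alpha$ on the sphere of radius $\rho$ in $E^+$. Fix $e$ as in (\ref{e}) and $R>\rho$ such that $J(u)\leq0$ for $u\in\R e+E^-$, $\|u\|\geq R$. Set
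$$
Q=\{se+v:s\geq0,\ v\in E^-,\ \|se+v\|\leq R\}\,,\qquad M=\sup_QJ\,,
$$
$$
\Sigma=\{u\in E:\alpha/2\leq J(u)\leq M\}\,,\qquad\nu(u)=\|u^+\|\,\|J'(u)\|_*\,.
$$
Since $\Phi\geq0$,
\begin{equation}\label{sig}
\|u^+\|^2\geq\alpha\,,\qquad\|u\|\leq\sqrt2\,\|u^+\|\,,\qquad u\in\Sigma\,.
\end{equation}
By a {\em Cerami sequence} we mean a sequence $u_n\in\Sigma$ with $\nu(u_n)\to0$.

\begin{prop}\label{plink}
Let $Z_k$ be uniformly bounded linear operators in $E$ that converge strongly to zero, and let $\pi_k(u)=\|Z_ku^+\|/\|u^+\|$. For any $r,\delta>0$, the following two statements cannot both hold for all $k$:

$(a)$ $\inf\{\nu(u):u\in\Sigma,\ \pi_k(u)\leq2r\}>0$;

$(b)$ $\nu(u)\geq\delta$ whenever $u\in\Sigma$ and $r\leq\pi_k(u)\leq2r$.
\end{prop}

\begin{pf}
We use the topology and the type of vector field introduced in \cite{ks}. Let $\{e_j\}$ be an orthonormal basis of $E^-$, and let $\tau$ be the topology of the norm $\|u^+\|+\sum_j2^{-j}|\langle u,e_j\rangle|$. On bounded sets, $\tau$-convergence means strong convergence of $u^+$ and weak convergence of $u^-$. So $Q$ is $\tau$-compact. Since $\|u^-\|\leq\|u^+\|$ on $\{J\geq\alpha/2\}$, this set is $\tau$-closed, and $u\mapsto(J'(u),w)$ is $\tau$-continuous on it for each $w\in E$.

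{\bf Step 1.} Call a $\tau$-continuous map $\xi:[0,1]\times Q\to E$ admissible if $\xi(0,u)=u$, all the vectors $\xi(t,u)-u$ lie in one finite dimensional space, and $J(\xi(t,u))\leq\max\{J(u),\alpha/2\}$. Put
$$
c=\inf_\xi\sup_{u\in Q}J(\xi(1,u))\,.
$$
We claim that $c\geq\alpha$. Given $\xi$, take a finite dimensional $E_0\subset E^-$ containing all $(\xi(t,u)-u)^-$. On $Q_0=Q\cap(\R e+E_0)$ the maps $u\mapsto\|\xi(t,u)^+\|e+\xi(t,u)^-$ form a homotopy in $\R e+E_0$ starting at the identity. It omits $\rho e$ on $\partial Q_0$, because $J\leq0$ there. By Brouwer's degree, some $\xi(1,u)$ lies in $E^+$ and has norm $\rho$. This proves the claim.

{\bf Step 2.} Suppose $(a)$ and $(b)$ hold for all $k$. Let $\Lambda=1+4\sup_k\|Z_k\|$ and $\varepsilon=\delta r/(2\Lambda)$. Choose an admissible $\xi$ such that $J<c+\varepsilon/2$ on $K=\xi(1,Q)$. The set $P^+K$ is norm compact, so $Z_k\to0$ uniformly on it. By (\ref{sig}) we can fix $k$ such that $\pi_k<r$ on $K\cap\Sigma$. Let $\delta'\in(0,\delta]$ be a lower bound for the infimum in $(a)$. For $u^+\neq0$ define
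$$
\gamma(u)=\begin{cases}\delta'/2\,,&\pi_k(u)<r\,,\\ \delta/2\,,&r\leq\pi_k(u)\leq2r\,,\\ 0\,,&\pi_k(u)>2r\,.\end{cases}
$$
Each such $u$ has a $\tau$-neighborhood on which $\gamma\leq\gamma(u)$.

Let $u\in\Sigma$. If $\pi_k(u)>2r$, put $w_u=0$. Otherwise choose $w_u$ with $\|w_u\|=\|u^+\|$ and $(J'(u),w_u)=\nu(u)>\gamma(u)$. For all $v$ in some $\tau$-open neighborhood $O_u$ of $u$ we have $\|w_u\|\leq2\|v^+\|$, and also $(J'(v),w_u)\geq\gamma(v)$ if $J(v)\geq\alpha/2$. Add the $\tau$-open set $\{J<\alpha/2\}$, with the vector $0$. The union $O$ of all these sets contains $\{J\leq M\}$. Gluing the vectors by a $\tau$-locally finite, $\tau$-locally Lipschitz partition of unity, we get a field $X$ on $O$ with
$$
\|X(v)\|\leq2\|v^+\|\,,\qquad(J'(v),X(v))\geq\gamma(v)\quad\mbox{if }J(v)\geq\alpha/2\,.
$$
The field is locally Lipschitz in norm as well. Along the flow $\eta$ of $-X$, the quantity $\max\{J,\alpha/2\}$ does not increase. As $X$ grows at most linearly, $\eta(t,u)$ exists for all $t\geq0$ if $J(u)\leq M$, in particular for $u\in K$.

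A compact piece of a trajectory has a $\tau$-neighborhood on which $X$ is $\tau$-Lipschitz and has finite dimensional range. By Gronwall's inequality, $\tau$-close trajectories stay in this neighborhood and $\eta$ is $\tau$-continuous. Since $K$ is $\tau$-compact, $\xi$ followed by the flow up to any time $T$ is again admissible.

{\bf Step 3.} Take $T=2\varepsilon/\delta'$. Let $u\in K$ and $J(\eta(T,u))>\alpha/2$. Then the trajectory stays in $\Sigma$ up to time $T$, and $\pi_k(u)<r$. If $\pi_k\leq2r$ throughout, $J$ drops by at least $T\delta'/2=\varepsilon$. Otherwise $\pi_k$ passes from $r$ to $2r$. Its rate of change is at most $2\|Z_k\|\|\dot\eta\|/\|\eta^+\|\leq\Lambda$, so the passage takes time at least $r/\Lambda$, and $J$ again drops by at least $\varepsilon$. Thus $J\leq\max\{c-\varepsilon/2,\alpha/2\}<c$ on $\eta(T,K)$, contrary to the definition of $c$.
\end{pf}

Taking $Z_k=0$, we recover a known linking result (cf.\ \cite{ks, ls}).

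\begin{cor}\label{ccer}
Cerami sequences exist.
\end{cor}

\section{Cerami Sequences}\label{s6}

In this section $N=1$ and Assumptions $(i)$--$(iv)$ hold. Since $W_u\leq\lambda/2$ when $\|u\|_\infty$ is small, (\ref{id}) gives $\varepsilon_0>0$ such that
\begin{equation}\label{small}
\|u\|\leq2\|J'(u)\|_*\quad\mbox{if }\|u\|_\infty\leq\varepsilon_0\mbox{ or }\|u\|\leq\varepsilon_0\,.
\end{equation}
Weak convergence in $E$ implies locally uniform convergence. This yields the following lemma.

\begin{lemma}\label{lweak}
Suppose that $(V_n,f_n)\to(V_0,f_0)$ in $\mathcal X$, $u_n\to u$ weakly in $E$, and $-u_n''+V_nu_n-\chi f_n(x,u_n)\to0$ in distributions. Then $-u''+V_0u=\chi f_0(x,u)$.
\end{lemma}

\begin{prop}\label{pbound}
There is $R_0>0$ such that $\limsup\|u_n\|\leq R_0$ for every Cerami sequence.
\end{prop}

\begin{pf}
Otherwise a diagonal argument gives a Cerami sequence with $\|u_n\|\to\infty$. By (\ref{id2}) and (\ref{sig}), $\int\tilde F(x,u_n)\,dx$ is bounded. Write $W_{u_n}=\min\{W_{u_n},a\}+W_n$. By $(iv)$, $\|W_n\|_1\leq C$. Hence (\ref{id}) gives
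$$
(1-a/\lambda)\|u_n\|^2\leq o(1)+\int W_n|u_n||u_n^+-u_n^-|\,dx\leq o(1)+C\|u_n\|_\infty\|u_n\|\,.
$$
So $\|u_n\|\leq C\|u_n\|_\infty$ for large $n$. Moreover, $W_n\geq b-a$ where $|u_n|\geq R_1$, so the sets $\{|u_n|\geq R_1\}$ have bounded measure.

Let $x_n$ be a maximum point of $|u_n|$ and $v_n=T_{x_n}u_n/\|u_n\|_\infty$. Along a subsequence $v_n\to v$ weakly in $E$ and locally uniformly. Then $|v(0)|=1$ and, by Fatou's lemma, $\{v\neq0\}$ has finite measure. The functions $T_{x_n}(V-\chi W_{u_n})$ are bounded in $L^1_{\rm loc}$, so we may assume that they converge vaguely to a locally finite signed measure $\mu$. Since $J'(u_n)\to0$, we obtain $v''=v\mu$.

The set of non-isolated zeros of $v$ is closed and non-empty. Let $x_0$ belong to it. The function $v'$ has locally bounded variation and is continuous at $x_0$, since $v\mu$ has no atom there. So $v(x_0)=v'(x_0)=0$. Integrating twice on $I=[x_0-t,x_0+t]$ gives
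$$
\max_I|v|\leq t\,|\mu|(I)\max_I|v|\,.
$$
Hence $v=0$ near $x_0$, and the set is also open. Thus $v\equiv0$, a contradiction.
\end{pf}

\begin{prop}\label{pex1}
Equation (\ref{eq1}) has a non-zero solution in $E$.
\end{prop}

\begin{pf}
Suppose it has none. Choose $x_k^-<0<x_k^+$ such that $x_k^\pm\to\pm\infty$ and $T_{x_k^\pm}(V,f)\to(V,f)$. Let $\beta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\ell\geq1$ put
$$
\zeta_k(x)=\beta\Big(\frac{x-x_k^+}\ell\Big)+\beta\Big(\frac{x_k^--x}\ell\Big)\,,\qquad D_k=[x_k^--\ell,x_k^-]\cup[x_k^+,x_k^++\ell]\,.
$$
The operators $Z_ku=\zeta_ku$ are uniformly bounded in $E$ and tend strongly to zero. Since $[L,\zeta_k]u=\zeta_k''u-2(\zeta_k'u)'$,
\begin{equation}\label{comm}
\|[L,\zeta_k]u\|_*\leq C\ell^{-1}\|u\|_{L^2(D_k)}\,.
\end{equation}
By (\ref{riesz}) and the identity $[(z-L)^{-1},\zeta_k]=(z-L)^{-1}[L,\zeta_k](z-L)^{-1}$, the norm of $[P^+,\zeta_k]$ in $E$ is at most $C/\ell$, uniformly in $k$. Set $r=\varepsilon_0/(4R_0)$, and fix $\ell$ so large that
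\begin{equation}\label{comm2}
\|(\zeta_ku)^+-\zeta_ku^+\|\leq\tfrac r2\|u^+\|\quad\mbox{for all }u\in\Sigma\mbox{ and all }k\,.
\end{equation}

{\bf Claim.} {\em Let $k_n$ be constant or tend to infinity, and let $u_n$ be a Cerami sequence with $\pi_{k_n}(u_n)\leq2r$. Then $v_n=\zeta_{k_n}u_n\to0$ in $E$.}

The sequence $u_n$ is bounded. By Lemma~\ref{lweak}, all weak limit points of $u_n$ solve (\ref{eq1}), and so do those of $T_{x_{k_n}^\pm}u_n$ if $k_n\to\infty$. Hence they vanish. In both cases $\max_{D_{k_n}}|u_n|\to0$. Now
$$
J'(v_n)=\zeta_{k_n}J'(u_n)+\chi[L,\zeta_{k_n}]u_n+\big(\zeta_{k_n}f(x,u_n)-f(x,v_n)\big)\,.
$$
The last term is supported in $D_{k_n}$ and tends to zero uniformly. With (\ref{comm}) this gives $J'(v_n)\to0$. Since $fu\geq0$, it follows that $\|v_n^-\|^2\leq\|v_n^+\|^2+o(1)$. By (\ref{comm2}), $\|v_n^+\|\leq\frac52r\|u_n^+\|$. Therefore $\limsup\|v_n\|\leq\frac52\sqrt2\,rR_0<\varepsilon_0$, and (\ref{small}) proves the claim.

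Suppose that statement $(a)$ of Proposition~\ref{plink} fails for some $k$. Then there is a Cerami sequence with $\pi_k(u_n)\leq2r$. It tends to zero locally uniformly, and $\zeta_ku_n\to0$ in $E$ by the claim. So $\|u_n\|_\infty\to0$, and $u_n\to0$ by (\ref{small}). This contradicts (\ref{sig}). Thus $(a)$ holds for all $k$.

Next, there is no Cerami sequence with $r\leq\pi_{k_n}(u_n)\leq2r$ and $k_n\to\infty$. Indeed, (\ref{comm2}) would give $\|v_n^+\|\geq r\sqrt\alpha/2$, against the claim. So, after discarding finitely many $k$, statement $(b)$ holds for all $k$ with one $\delta>0$. This contradicts Proposition~\ref{plink}.
\end{pf}

\section{Generalized Nehari Manifold}\label{s7}

In this section $(q1)$ and $(q2)$ hold, and a subscript indicates dependence on the phase. The norms of Section~\ref{s4} are equivalent to the $H^1$ norm uniformly in $\theta$. By $(q2)$, $J_\theta$ is of class $C^2$, and $J_\theta(u)$, $J'_\theta(u)$, $J''_\theta(u)$ are continuous in $(\theta,u)$. Following \cite{pa05}, let $\cN_\theta$ be the set of $u\in E\setminus E_\theta^-$ such that $J'_\theta(u)$ vanishes on $\R u+E_\theta^-$. Put
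$$
\cN=\{(\theta,u):u\in\cN_\theta\}\,,\qquad\mathcal S=\{(\theta,u):u\neq0,\ J'_\theta(u)=0\}\,.
$$
By (\ref{id2}), $J>0$ on $\mathcal S$, so $\mathcal S\subset\cN$. The homeomorphisms $T_z(\theta,u)=(\theta+Az,T_zu)$ preserve $J$, $\cN$ and $\mathcal S$. For every $\varepsilon>0$,
\begin{equation}\label{fsmall}
\|f(\theta+Ax,u)\|_{H^{-1}}\leq\varepsilon\|u\|_2+C_\varepsilon\|u\|_p^{p-1}\,.
\end{equation}
In particular, $\|u\|$ is bounded away from zero on $\mathcal S$.

\begin{lemma}\label{lcomp}
Suppose that $\inf\|u_n\|>0$, $J_{\theta_n}(u_n)\to c$ and $\|u_n\|\|J'_{\theta_n}(u_n)\|_*\to0$. Then, along a subsequence, suitable translates $T_{z_n}(\theta_n,u_n)$ converge, weakly in the second component, to some $(\theta,u)\in\mathcal S$ with $J_\theta(u)\leq c$. If $J_\theta(u)=c$, the convergence is strong.
\end{lemma}

\begin{pf}
Use a continuous cutoff in $u$ to write $f=f_1+f_2$, with $f_1$ supported in $|u|\leq2$ and $f_2$ in $|u|\geq1$. With $p'=p/(p-1)$,
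\begin{equation}\label{dom}
|f_1|^2+|f_2|^{p'}\leq Cfu\leq C'\tilde F\,.
\end{equation}
By (\ref{id2}), $f(\theta_n+Ax,u_n)$ is bounded in $L^2+L^{p'}\subset H^{-1}$. So
\begin{equation}\label{fix}
u_n=\cL_{\theta_n}^{-1}f(\theta_n+Ax,u_n)+o(1)
\end{equation}
is bounded in $E$. By (\ref{fsmall}) it does not tend to zero in $L^p$. By Lions' lemma \cite[Lemma~1.21]{wi}, after translating and passing to a subsequence, $\theta_n\to\theta$ and $u_n\to u\neq0$ weakly and almost everywhere. Then $(\theta,u)\in\mathcal S$, and $J_\theta(u)\leq c$ by (\ref{id2}) and Fatou's lemma. If equality holds, $\tilde F(\theta_n+Ax,u_n)$ converges in $L^1$. By (\ref{dom}) the terms $f_1$ and $f_2$ then converge in $L^2$ and $L^{p'}$, and (\ref{fix}) gives strong convergence.
\end{pf}

By Corollary~\ref{ccer} and Lemma~\ref{lcomp}, $\mathcal S\neq\emptyset$ and $m=\inf_{\mathcal S}J$ is attained. Let $\mathcal G=\mathcal S\cap\{J=m\}$. Let $\mathcal K$ consist of those $(\theta,u)\in\mathcal G$ for which $z\mapsto\int_{|x-z|\leq1}u^2dx$ is maximal at $z=0$. Every point of $\mathcal G$ has a translate in $\mathcal K$. Moreover, {\em $\mathcal K$ is compact}. Indeed, it is closed, and for a sequence in $\mathcal K$ the convergence in Lemma~\ref{lcomp} is strong, so that the normalization forces $z_n$ to be bounded.

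The computations in the next lemma go back to \cite{pa05, sw}.

\begin{lemma}\label{lneh}
Let $(\theta,u)\in\cN$.

$(a)$ The form $J''_\theta(u)$ is uniformly negative definite on $\R u+E_\theta^-$.

$(b)$ If $u$ is a local minimizer of $J_\theta$ on $\cN_\theta$, then $(\theta,u)\in\mathcal S$.

$(c)$ $J_\theta(u)\geq m$, with equality only if $(\theta,u)\in\mathcal G$.
\end{lemma}

\begin{pf}
We omit $\theta$. Let $w=su+v$ with $v\in E^-$.

$(a)$ By (\ref{mono}), $D=f_u(x,u)-W_u$ is non-negative, and positive where $u\neq0$. Since $(\cL-W_u)u=J'(u)$ annihilates $u$ and $v$,
$$
(J''(u)w,w)=((\cL-W_u)v,v)-\int Dw^2dx\leq-\|v\|^2-\int Dw^2dx\,.
$$
It remains to note that $s^2\int Du^2dx\leq2\int Dw^2dx+C\|v\|^2$.

$(b)$ By $(a)$ and the implicit function theorem, for $\tilde u\in E$ near $u$ the function $(s,v)\mapsto J(s\tilde u+v)$ has a critical point near $(1,0)$, which is a $C^1$ function of $\tilde u$. The corresponding point $s\tilde u+v$ lies in $\cN_\theta$. So the critical value has a local minimum at $\tilde u=u$. Its derivative there is $J'(u)$.

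$(c)$ For $s\geq0$, testing $J'(u)$ with $\frac12(s^2-1)u+sv$ gives
$$
J(w)-J(u)=-\tfrac12\|v\|^2+\int\Big[W_u\big(suw-\tfrac12(s^2+1)u^2\big)+F(x,u)-F(x,w)\Big]dx\,.
$$
Where $uw\leq0$, the integrand is at most $-\tilde F(x,u)\leq0$. Where $uw>0$, it is at most $\frac12W_u(w^2-u^2)+F(x,u)-F(x,w)$, which is non-positive because $f/u$ increases with $|u|$. Hence $M\leq J(u)$ if we take $e=u^+/\|u^+\|$ in Section~\ref{s5}. Corollary~\ref{ccer} and Lemma~\ref{lcomp} give $m\leq M$. The case of equality follows from $(b)$.
\end{pf}

When speaking of definability, we identify $\T^d$ with $[0,1)^d$.

\begin{prop}\label{pchart}
Let $(\theta_*,u_*)\in\mathcal S$. There are a closed ball $B$ centered at $\theta_*$, a neighborhood $U\subset B\times E$ of $(\theta_*,u_*)$ in $\cN$, and a compact set $K\subset U$ with the following properties. For every $\theta\in B$, the minimum
$$
G(\theta)=\min\{J_\theta(u):(\theta,u)\in U\}
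$$
is attained at a point of $K$. The function $G$ is continuous and definable.
\end{prop}

\begin{pf}
Write $E^\pm$, $P^\pm$ for the objects at $\theta_*$, and $J''=J''_{\theta_*}(u_*)$.

{\bf Step 1.} For each integer $k\geq0$, the potential $V(\theta+Ax)$ depends analytically on $\theta$ in the space of functions with $k$ bounded derivatives. By (\ref{riesz}), $P_\theta^\pm$ are analytic families of bounded operators in $H^k$. So are
$$
\cR_\theta=P_\theta^+P^++P_\theta^-P^-
$$
and its $L^2$ adjoint $\cR_\theta^*$. Since $\cR_{\theta_*}$ is the identity, for $\theta$ near $\theta_*$ this is an automorphism of $E$ which maps $E^\pm$ onto $E_\theta^\pm$. Put $I(\theta,u)=J_\theta(\cR_\theta u)$.

Let $y_*=u_*^+$, a non-zero element of $H^\infty$. The coefficient $f_u(\theta_*+Ax,u_*)$ is bounded and vanishes at infinity, so $J''$ is a compact perturbation of $\|\cdot\|^2$ on $E^+$. Also, $E^+\cap H^\infty$ is dense in $E^+$. Hence there is a finite dimensional space $Y\subset E^+\cap H^\infty$, containing $y_*$, such that $J''$ is uniformly positive definite on
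$$
Z=\{z\in E^+:(z,y)=0\mbox{ for all }y\in Y\}\,.
$$
Let $Y_0=\{y\in Y:(y,y_*)=0\}$.

{\bf Step 2.} Near $u_*$ we use the coordinates
$$
u=s(y_*+y+z)+v\,,\qquad y\in Y_0,\quad z\in Z,\quad\omega=(s,v)\in\R\times E^-\,.
$$
The base point is $\theta=\theta_*$, $y=z=0$, $\omega=(1,u_*^-)$. Let $\Psi(\theta,y,z,\omega)=I(\theta,u)$. Then $(\theta,\cR_\theta u)\in\cN$ if and only if $\Psi_\omega=0$.

Since $u_*$ is critical, the Hessian of $\Psi$ in $(z,\omega)$ at the base point is the pull-back of $J''$. So $\Psi_{zz}$ is uniformly positive definite there, and $\Psi_{\omega\omega}$ is uniformly negative definite by Lemma~\ref{lneh}$(a)$. By the implicit function theorem, $\cN$ is locally a continuous graph $\omega=\omega(\theta,y,z)$. The restriction $\hat\Psi(\theta,y,z)$ of $\Psi$ to the graph satisfies
$$
\hat\Psi_z=\Psi_z\,,\qquad\hat\Psi_{zz}=\Psi_{zz}-\Psi_{z\omega}\Psi_{\omega\omega}^{-1}\Psi_{\omega z}\geq\Psi_{zz}\,.
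$$
Thus, for $(\theta,y)$ near $(\theta_*,0)$, it is strictly convex in $z$ on a fixed ball $\|z\|<r$. Apply the implicit function theorem again. For $(\theta,y)$ in a product $B\times B'$ of small closed balls, $\hat\Psi$ has a critical point $z(\theta,y)$ in that ball, continuous in $(\theta,y)$. By convexity it is the only critical point, and the minimizer.

Let $U$ be the part of $\cN$ over $B\times B'\times\{\|z\|<r\}$, and let $K$ be the part where $z=z(\theta,y)$. Then $K$ is compact, and
$$
G(\theta)=\min_{y\in B'}g(\theta,y)\,,\qquad g(\theta,y)=\hat\Psi(\theta,y,z(\theta,y))\,.
$$
As $B$ and $B'$ may be shrunk, it remains to prove that $g$ is analytic near $(\theta_*,0)$.

{\bf Step 3.} Fix an integer $k>N/2$. The function $f$ extends holomorphically to a complex neighborhood of $\T^d\times[-\|u_*\|_\infty,\|u_*\|_\infty]$ and vanishes at $u=0$. By the usual composition estimate in $H^k\subset L^\infty$, the map $(\theta,u)\mapsto f(\theta+Ax,u)\in H^k$ is bounded on a complex neighborhood of $(\theta_*,u_*)$ in $\mathbb C^d\times H^k$. Its point evaluations are holomorphic, so the map is holomorphic. The same applies to $F/u$ in place of $f$. Consequently $I(\theta,u)$ and
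$$
I_u(\theta,u)=\cR_\theta^*\big(\cL_\theta\cR_\theta u-f(\theta+Ax,\cR_\theta u)\big)\in H^k
$$
are analytic near $(\theta_*,u_*)$ as functions of $\theta$ and $u\in H^{k+2}$.

Let $Y_j^\perp$ be the annihilator of $Y$ in $H^j$, and let $\Pi$ be the projector onto it along $Y$. Note that $Y_1^\perp=Z\oplus E^-$. Put $w=sz+v$. The system $\Psi_z=0$, $\Psi_\omega=0$ is equivalent to
\begin{equation}\label{LS}
(I_u(\theta,u),y_*+y)=0\,,\qquad\Pi I_u(\theta,u)=0\,,\qquad u=s(y_*+y)+w\,.
\end{equation}
Its linearization in $(s,w)$ at the base point is
$$
(\dot s,\dot w)\mapsto\big((J''\psi,y_*),\ \Pi J''\psi\big)\,,\qquad\psi=\dot sy_*+\dot w\,.
$$
Write $\psi=\psi_1+\psi_2$ with $\psi_1\in Z$ and $\psi_2\in\R y_*+E^-$. Then
$$
(J''\psi,\psi_1-\psi_2)=(J''\psi_1,\psi_1)-(J''\psi_2,\psi_2)\geq c\|\psi\|^2\,.
$$
By the Lax--Milgram lemma, the linearization is an isomorphism of $\R\times Y_1^\perp$ onto $\R\times Y_{-1}^\perp$. If $\Pi J''\psi\in H^k$, then $J''\psi\in H^k$, and $\psi\in H^{k+2}$ by elliptic regularity. So it is also an isomorphism of $\R\times Y_{k+2}^\perp$ onto $\R\times Y_k^\perp$.

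The analytic implicit function theorem now gives a solution $u(\theta,y)\in H^{k+2}$ of (\ref{LS}), analytic near $(\theta_*,0)$ and equal to $u_*$ there. By the uniqueness in Step~2, $g(\theta,y)=I(\theta,u(\theta,y))$, which is analytic.
\end{pf}

\section{Descending Sequences}\label{s8}

We first check that the limits in Proposition~\ref{pMS} do not raise dimension.

\begin{lemma}\label{ldim}
If all members of a definable family $\{D_a\}$ have dimension less than $k$, then so does $\lim_{\mathcal U}D_{a_j}$.
\end{lemma}

\begin{pf}
The case $k=0$ is trivial. Let $k\geq1$, and call a product of $k$ subsets of $\R$, each with $n$ elements, an $n$-grid. If the assertion fails, some coordinate projection of the limit to $\R^k$ contains $n$-grids for all $n$. Every finite subset of the limit lies in some $D_{a_j}$. So it suffices to show that the members of a definable family of subsets of $\R^k$ with empty interiors cannot contain arbitrarily large grids.

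For $k=1$ this is uniform finiteness. Let $k>1$. For each member, take the set of points of $\R^{k-1}$ over which its fiber is infinite. These sets form a definable family and have empty interiors. Once $n$ exceeds the uniform bound for finite fibers, an $n$-grid in a member projects to an $n$-grid in the corresponding set. Induction completes the proof.
\end{pf}

The next statement replaces the barriers of Section~\ref{s6} in higher dimensions.

\begin{prop}\label{pchain}
Let $X\subset\R^n$ be bounded, let $G:X\to\R$ be definable, and let $S\subset\R^n$ be finite. There is no infinite sequence $x_k\in X$ such that $x_{k+1}-x_k\in S$ and $G(x_{k+1})<G(x_k)$ for all $k\geq0$.
\end{prop}

\begin{pf}
Suppose there is one. Regard it as a point of the compact metrizable space $\overline X^{\mathbb N}$. By Birkhoff's recurrence theorem, the closure of its orbit under the shift contains a recurrent point $(y_k)$. So there are integers $n_j\geq0$ and $m_j\to\infty$ such that
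$$
x_{n_j+k}\to y_k\,,\qquad y_{m_j+k}\to y_k\qquad\mbox{for every }k\,.
$$
Put $a_j=x_{n_j}-y_0$. Since $S$ is finite, each increment $x_{n_j+k+1}-x_{n_j+k}$ is eventually constant in $j$. Hence, for each $k$, we have $y_k+a_j=x_{n_j+k}$ for all large $j$.

For $y,y'\in\R^n$ write $y\prec y'$ if $\mathcal U$ contains the set of $j$ for which
$$
y+a_j\in X\,,\qquad y'+a_j\in X\,,\qquad G(y+a_j)<G(y'+a_j)\,.
$$
This relation is definable by Proposition~\ref{pMS}, and $y_k\prec y_l$ if and only if $k>l$.

Let $D$ be a definable set of least dimension that contains all the $y_k$. Put
$$
D_y=\{y'\in D:y'\prec y\}\,,\qquad\Gamma_y=\overline{D_y}\setminus D_y\,.
$$
The $\Gamma_y$ form a definable family, and $\dim\Gamma_y<\dim D$ by (\ref{front}). Let $k\leq l$. Then $y_k\notin D_{y_l}$, whereas $y_{m_j+k}\in D_{y_l}$ for large $j$. So $y_k\in\Gamma_{y_l}$. It follows that $\lim_{\mathcal U}\Gamma_{y_l}$ contains all the $y_k$. By Proposition~\ref{pMS} and Lemma~\ref{ldim}, this set is definable and has dimension less than $\dim D$, a contradiction.
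\end{pf}

\section{Proofs of Main Results}\label{s9}

Regularity and decay were established in Proposition~\ref{pdec}.

\vspace{1ex}

{\em Proof of Theorem~\ref{t1}\/}. Let $h_0=(V,f)$ and $\mathcal E=\mathcal E(h_0)$, a complete metric space. Let $\mathcal E_0$ be the set of $h\in\mathcal E$ such that $h_0$ is a limit point of $T_zh$ both as $z\to+\infty$ and as $z\to-\infty$. It is a $G_\delta$ set. By recurrence it contains all shifts of $h_0$, so it is dense.

Every $h=(V_h,f_h)\in\mathcal E_0$ satisfies $(i)$--$(iv)$. Indeed, the limit points of $T_zh$ in either direction form a closed invariant set containing $h_0$, hence containing $h$. So $h$ is recurrent. Inequality (\ref{res}) is preserved by shifts and by $L^1_{\rm loc}$ limits of the potential. Since each of $h$, $h_0$ lies in the envelope of the other, the two linear operators have the same spectrum. The Stepanov bounds and the pointwise inequalities pass to limits of shifts with the same constants.

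Let $\mathcal B_n$ be the set of $h\in\mathcal E$ whose equation has a solution with $\|u\|_{H^1}\leq n$ and $\max_{|x|\leq n}|u|\geq1/n$. By Lemma~\ref{lweak}, $\mathcal B_n$ is closed. By Proposition~\ref{pex1}, these sets cover $\mathcal E_0$. By Baire's theorem, some $\mathcal B_n$ has non-empty interior in $\mathcal E$, and this interior contains a shift of $h_0$. So
$$
\mathcal Z=\{z:T_zh_0\in\mathcal B_n\}
$$
is unbounded above and below, and is relatively dense in the uniformly recurrent case. For $z\in\mathcal Z$, take the corresponding solution $u$ of the shifted equation and put $u_z=T_{-z}u$. These functions solve (\ref{eq1}) and satisfy the required bounds. Each of them vanishes at infinity, so infinitely many are distinct.

\hfill$\Box$

\begin{prop}\label{pex2}
Assume $(q1)$ and $(q2)$. For every $\theta\in\T^d$ and $\varepsilon>0$, the functional $J_\theta$ has a critical point with critical value in $[m,m+\varepsilon]$.
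\end{prop}

\begin{pf}
Cover $\mathcal K$ by the interiors, relative to $\cN$, of finitely many neighborhoods $U_i$ from Proposition~\ref{pchart}, centered at points of $\mathcal K$. Let $B_i$, $K_i$, $G_i$ be the associated objects, and let $K=\bigcup_iK_i$.

By Lemma~\ref{lneh}$(c)$, $J\geq m$ on the compact set $K$, and each point of $K\cap\{J=m\}$ has a translate in $\mathcal K$. By compactness, after decreasing $\varepsilon$, there is a {\em finite} set $\mathcal Z_0\subset\R^N$ such that
\begin{equation}\label{cover}
K\cap\{J\leq m+\varepsilon\}\subset\bigcup_{z\in\mathcal Z_0}\bigcup_iT_{-z}(\mathrm{int}\,U_i)\,.
\end{equation}

Suppose that $J_\theta$ has no critical value in $[m,m+\varepsilon]$. The same then holds for every phase in the dense set $\Theta=\theta+A\R^N$. Since $G_1$ is continuous and equals $m$ at the center of $B_1$, there is $\theta_0\in\Theta\cap B_1$ with $G_1(\theta_0)\leq m+\varepsilon$. Put $i_0=1$.

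Given $\theta_k\in\Theta\cap B_{i_k}$ with $G_{i_k}(\theta_k)\leq m+\varepsilon$, choose a minimizer $(\theta_k,u_k)\in K_{i_k}$. By (\ref{cover}) there are $z\in\mathcal Z_0$ and $i_{k+1}$ such that $T_z(\theta_k,u_k)\in\mathrm{int}\,U_{i_{k+1}}$. With $\theta_{k+1}=\theta_k+Az$ we have
$$
G_{i_{k+1}}(\theta_{k+1})\leq J_{\theta_{k+1}}(T_zu_k)=G_{i_k}(\theta_k)\,.
$$
In case of equality, $T_zu_k$ would be a local minimizer on $\cN_{\theta_{k+1}}$, hence a critical point by Lemma~\ref{lneh}$(b)$. This is excluded, so the inequality is strict.

The points $x_k=(\theta_k,i_k)$ lie in the bounded set $X=\bigcup_iB_i\times\{i\}\subset[0,1)^d\times\R$. Their increments take finitely many values, because $\theta_{k+1}-\theta_k$ belongs to $(A\mathcal Z_0+\mathbb Z^d)\cap(-1,1)^d$. The definable function $G(\cdot,i)=G_i$ decreases strictly along $x_k$. This contradicts Proposition~\ref{pchain}.
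\end{pf}

{\em Proof of Theorem~\ref{t2}\/}. Let $\mathcal B_n$ be the set of phases for which (\ref{eq2}) has a solution with $\|u\|_{H^1}\leq n$ and $\int_{|x|\leq n}u^2dx\geq1/n$. These sets are closed, by weak compactness and Rellich's theorem. They cover $\T^d$ by Proposition~\ref{pex2}. So some $\mathcal B_n$ contains a non-empty open set $O$. Finitely many of the sets $O-Az$ cover $\T^d$, and therefore $\{z:\theta+Az\in O\}$ is relatively dense in $\R^N$. Translating the corresponding solutions back, as in the proof of Theorem~\ref{t1}, we obtain the result.

\hfill$\Box$

\section{An Application}\label{s10}

Consider a Kerr medium whose properties depend on $N=1$ or $N=2$ coordinates. The profile of a suitably polarized time-harmonic field of frequency $\omega\neq0$ satisfies
$$
-\Delta u-\omega^2\varepsilon(x)u=g(x)u^3
$$
(see \cite{pa05, pa14}). Here $\varepsilon$ is the dielectric function and $g$ is proportional to the nonlinear susceptibility. Assume that $\varepsilon$ and $|g|$ lie between positive constants and that $g$ has a constant sign $\chi$. The frequency is prohibited when zero is outside the spectrum of $-\Delta-\omega^2\varepsilon$. This operator always has negative spectrum, so both signs of $\chi$ are allowed.

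For $N=1$, Theorem~\ref{t1} gives infinitely many gap solitons at every prohibited frequency, provided $(\varepsilon,g)$ is recurrent. This covers stacks of two kinds of layers ordered by the Fibonacci or Thue--Morse sequence, in which every finite pattern recurs with bounded gaps. By the Poincar\'e recurrence theorem, it also covers almost every realization of a stationary random medium.

For $N=2$, Theorem~\ref{t2} gives the same conclusion whenever $\varepsilon$ and $g$ are trigonometric polynomials with arbitrary wave vectors. This includes decagonal and octagonal quasicrystals, and moir\'e patterns with any twist angle. Since the cubic term is subcritical for $N=3$, the theorem applies equally to the Gross--Pitaevskii equation in three-dimensional quasi-periodic optical lattices.

\end{document}
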